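\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{Missing Faces and Lower Bounds on Face Numbers, Seen from One Facet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Nevo's lower bounds on the face numbers of
simplicial complexes with nonzero top homology and no large missing faces,
including the case of equality. The proof sorts faces by their intersection
with one fixed facet. It needs no links, no exact sequences and no induction
on the dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}
A simplicial complex that carries a $d$-dimensional homology class has at
least as many faces of each dimension as the boundary of the $(d+1)$-simplex.
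For flag complexes, Meshulam \cite{Meshulam} showed that the simplex can be
replaced by the crosspolytope. Nevo \cite{Nevo} connected these two statements
by bounding the size of the missing faces. Our purpose is to give a simpler
proof of his theorem.

All complexes are finite, and $f_j(\Delta)$ counts the $j$-dimensional faces of
$\Delta$. A \emph{missing face} is an inclusion-minimal set of vertices that is
not a face. We write $\Delta\in\mathcal{C}(i,d)$ if $\dim\Delta=d$,
$\tilde H_d(\Delta;\mathbb{Z})\neq0$, and every missing face of $\Delta$ has at
most $i+1$ vertices. Define integers $q,r$ by
\[
d+1=qi+r,\qquad 1\le r\le i,
\]
and let $S(i,d)$ be the join of $q$ boundaries of $i$-simplices and one
boundary of an $r$-simplex.

\begin{theorem}[{\cite[Theorem 1.1]{Nevo}}]\label{thm:main}
Suppose that $d\ge0$, $1\le i\le d+1$ and $\Delta\in\mathcal{C}(i,d)$. The
inequality $f_j(\Delta)\ge f_j(S(i,d))$ holds
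\begin{itemize}
\item[(a)] for all $j$, when $i$ divides $d+1$;
\item[(b)] for $j=0$ and arbitrary $i$;
\item[(c)] for $1\le j\le r$ and arbitrary $i$.
\end{itemize}
Moreover,
\begin{itemize}
\item[(d)] when $i$ divides $d+1$, equality for all $j$ forces
$\Delta\cong S(i,d)$.
\end{itemize}
\end{theorem}

The argument in \cite{Nevo} is a double induction based on the Mayer--Vietoris
sequence, with a consequence of Alexander duality \cite{BBM} supplying
part~(b). The simplest earlier proof we know is due to Goff, Klee and Novik
\cite[Theorem 3.1(1)]{GKN}. They proved more, namely that the divisibility
assumption can be dropped, as Nevo had conjectured. They use Mayer--Vietoris to
pass to a subcomplex in which the links of small faces have nonzero top
homology, sort the faces by their intersection with a missing face, and apply
induction to the links. An inequality between products of $h$-polynomials
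closes the induction, and a second induction treats equality. Restricting to
part~(a) does not shorten this route, because the links need not inherit the
divisibility assumption.

We also sort faces by their intersection with a fixed set, but take this set to
be a facet $F$ of a cycle. It then suffices to use, for each $A\subseteq F$, the
faces of a \emph{single} facet containing $A$, chosen as far from $F$ as
possible. One exchange lemma controls how far that is. The complex is never
modified, and homology enters only through the definition of a cycle.

Exchanging the vertices of a fixed facet is a familiar device for flag
pseudomanifolds; see Athanasiadis \cite[proof of Theorem 1.2]{Ath}. The
comparison in part~(a) is a standard monotone coupling. It was suggested by the
greedy count of Cutler and Radcliffe \cite[Section 2]{CR}, which shows that
disjoint unions of cliques have the fewest independent sets among regular
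graphs. In part~(d) we finish as in \cite{GKN}, by exhibiting disjoint missing
faces.

Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:remarks}
records what else the argument gives, and where it stops.

\section{Around one facet}\label{sec:proof}
We first set up the count, then prove the exchange lemma and deduce the four
parts of Theorem~\ref{thm:main}. We abbreviate $A\cup\{v\}$ and
$A\setminus\{v\}$ to $A+v$ and $A-v$, and put $\binom nk=0$ unless
$0\le k\le n$.

Let $Z$ be the set of $d$-faces in the support of a nonzero reduced $d$-cycle
of $\Delta$. Each term in the boundary of a member of $Z$ has to cancel, so
\begin{equation}\label{eq:E}
\text{for every $G\in Z$ and $v\in G$ there is $w\notin G$ with $G-v+w\in Z$.}
\tag{E}
\end{equation}
Fix $F\in Z$, and for $A\subseteq F$ put
\[
\rho(A)=\max\{\,|G\setminus F| : A\subseteq G\in Z\,\}.
\]
Removing vertices from $A$ cannot decrease $\rho(A)$. If $G$ attains the
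maximum, then adding to $A$ any subset of $G\setminus F$ gives a face that
meets $F$ exactly in $A$. Hence
\begin{equation}\label{eq:Delta}
f_j(\Delta)\ \ge\ \sum_{A\subseteq F}\binom{\rho(A)}{j+1-|A|}.
\end{equation}

To count the faces of $S(i,d)$ in the same way, split $F$ arbitrarily into $q$
\emph{blocks} of size $i$ and a last block of size $r$. Add one new vertex to
each block. The sets containing none of the enlarged blocks form a copy of
$S(i,d)$. A face of this copy that meets $F$ in $A$ can use precisely the new
vertices of the blocks not contained in $A$. If $\beta(A)$ denotes the number
of these blocks, then
\begin{equation}\label{eq:S}
f_j(S(i,d))\ =\ \sum_{A\subseteq F}\binom{\beta(A)}{j+1-|A|}.
\end{equation}

It remains to compare $\rho$ with $\beta$. Call a vertex $v$ of $A$
\emph{critical} if $\rho(A-v)>\rho(A)$.

\begin{lemma}\label{lem:exchange}
Every $A\subseteq F$ has at least $d+1-i\rho(A)$ critical vertices.
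\end{lemma}

\begin{proof}
Let $G$ attain $\rho(A)$, so that $|F\setminus G|=|G\setminus F|=\rho(A)$. For
each $u\in F\setminus G$, the set $G+u$ is too large to be a face, so it
contains a missing face $M_u$, and necessarily $u\in M_u$. As
$M_u\not\subseteq F$, we have $|M_u\cap F|\le i$. Thus at least $d+1-i\rho(A)$
vertices of $F$ lie in no $M_u$.

Let $v$ be such a vertex. Then $v\in G$, and \eqref{eq:E} gives $w\notin G$
with $G'=G-v+w\in Z$. We have $w\notin F$, since otherwise the face $G'$ would
contain $M_w$. Therefore $|G'\setminus F|=\rho(A)+1$. As $A-v\subseteq G'$, we
get $\rho(A-v)>\rho(A)$, and in particular $v\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Here all blocks have size $i$. Removing a vertex from $B\subseteq F$ raises
$\beta(B)$ by one if the vertex lies in a block contained in $B$, and leaves it
unchanged otherwise. There are exactly $d+1-i\beta(B)$ vertices of the first
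kind. Consequently, whenever $|A|=|B|$ and $\rho(A)\ge\beta(B)$, there is a
bijection $\pi=\pi_{A,B}\colon A\to B$ with
\[
\rho(A-v)\ge\beta(B-\pi(v))\qquad\text{for all }v\in A.
\]
Indeed, if $\rho(A)>\beta(B)$ then any bijection works. If $\rho(A)=\beta(B)$,
Lemma~\ref{lem:exchange} lets us choose $\pi$ so that every vertex of the first
kind is the image of a critical vertex of $A$.

Start with $A=B=F$, where $\rho=\beta=0$. Repeatedly pick $v\in A$ uniformly at
random and replace $(A,B)$ by $(A-v,\,B-\pi_{A,B}(v))$. The inequality
$\rho(A)\ge\beta(B)$ persists. At every step each of the two sets loses a
uniformly random element, so on reaching size $a$ each is a uniformly random
$a$-subset of $F$. Taking expectations gives
\[
\sum_{A\subseteq F,\ |A|=a}\binom{\rho(A)}{j+1-a}\ \ge\
\sum_{B\subseteq F,\ |B|=a}\binom{\beta(B)}{j+1-a}.
\]
Sum over $a$ and apply \eqref{eq:Delta} and \eqref{eq:S}.
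\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and (c)]
Let $0\le j\le r$. By (a) we may assume $r<i$. The terms with $|A|>j$ in
\eqref{eq:Delta} and \eqref{eq:S} agree, so it suffices to choose the blocks so
that $\rho(A)\ge\beta(A)$ whenever $|A|\le r$.

Lemma~\ref{lem:exchange} gives $i\rho(A)\ge qi+r-|A|$. Hence $\rho(A)\ge q+1$
if $|A|<r$, and $\rho(A)\ge q$ if $|A|\le 2r$. At most one $r$-set has
$\rho=q$. For if $A$ and $A'$ are such sets, then $\rho(A\cup A')=q$, so
$A\cup A'$ has at least $r$ critical vertices. Deleting one of them raises
$\rho$ above $q$, and so leaves a set containing neither $A$ nor $A'$. They
therefore all lie in $A\cap A'$, which forces $A=A'$.

Take this exceptional $r$-set, if it exists, as the last block; it then has
$\rho=\beta=q$. Every other set of size at most $r$ has $\rho\ge q+1\ge\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
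Now $\Delta$ has $(q+1)(i+1)$ vertices, of which $q+1$ lie outside $F$. For
each vertex $u\notin F$ choose a missing face $M_u\subseteq F+u$; it contains
$u$. For each $v\in F$, property \eqref{eq:E} gives $u\notin F$ such that
$F-v+u$ is a face, and then $v\in M_u$. So the $q+1$ sets $M_u$, each of size
at most $i+1$, cover all $(q+1)(i+1)$ vertices. They must be disjoint and of
size $i+1$. The join of their boundaries is a copy of $S(i,d)$ that contains
$\Delta$, and by (a) it equals $\Delta$.
\end{proof}

\section{Around the hypotheses}\label{sec:remarks}
We close with three comments. First, the proof of (d) used equality only for
$j=0$. This refinement also appears in \cite{GKN}.

Second, the homological assumption served only to produce a nonempty family $Z$
of $d$-faces satisfying \eqref{eq:E}. A nonzero cycle with coefficients in any
abelian group would do equally well. Furthermore, every face counted in
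\eqref{eq:Delta} lies in a member of $Z$. So the inequalities (a)--(c) already
hold for the subcomplex generated by $Z$, although nothing is assumed about its
own missing faces. For example, if $i$ divides $d+1$, then every nonzero
$d$-cycle of $\Delta$ involves at least $(i+1)^{(d+1)/i}$ simplices.

Third, the cases with $r<i$ and $j>r$, which lie outside
Theorem~\ref{thm:main} and were settled in \cite{GKN}, are not reproved here.
We do not know whether the count \eqref{eq:Delta} is strong enough for them.

\begin{problem}
Is the right-hand side of \eqref{eq:Delta} at least $f_j(S(i,d))$ for all $j$,
even when $i$ does not divide $d+1$?
\end{problem}

\end{document}
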